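\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)}, noitemsep, topsep=1.5mm, leftmargin=2.5em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\setR{\mathbb{R}}
\def\setK{\mathbb{K}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\DeclareMathOperator{\cx}{cx}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title{Homological complexity of arrangements and decomposition of multiple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

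\begin{document}

\begin{abstract}
Consider $n$ closed sets in a $d$-dimensional space such that the intersection of any $d$ or fewer of them has Betti numbers at most $b$.
Their arrangement may have $2^n$ cells.
We prove that, nevertheless, the compactly supported Betti numbers of all the cells add up to $O(bn^d)$, which is tight.
In particular, every set built from the given ones by unions and intersections has total Betti number $O(bn^d)$.
Thus the Oleinik--Petrovsky--Thom--Milnor bound for monotone formulas needs no algebraic assumption.
In the plane, we prove a Clarkson--Shor theorem in which the number of holes replaces the union complexity: if any $m$ of $n$ connected compact sets determine at most $f(m)$ holes, then the cells of depth at most $k$ contribute $O(k^2f(\lceil 2n/k\rceil))$.
We deduce an $\varepsilon$-net theorem and a decomposition theorem for multiple coverings, neither of which requires bounded VC-dimension.
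\end{abstract}

\maketitle

\section{Introduction}

A family of sets is a \emph{$k$-fold packing} if no point lies in more than $k$ of its members, and a \emph{$k$-fold covering} if every point lies in at least $k$ of them.
The study of decompositions of such families into simpler ones goes back to Pach \cite{Pac80}.
Most general results on the subject rest on counting the cells of the arrangement.
For sets of constant algebraic description in $\setR^d$, the number of cells is $O(n^d)$, by the theorems of Oleinik and Petrovsky, Thom, Milnor and Warren \cite{OlP49,Tho65,Mil64,War68}.
In the plane, the method of Clarkson and Shor \cite{ClS89} bounds the number of shallow cells in terms of the complexity of the boundaries of unions.
Both tools require control over the way the boundaries of the sets cross.

Pach and Walczak \cite{PaW16} found a statement for which such control is unnecessary.
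A \emph{hole} determined by a family of compact sets in the plane is a bounded component of the complement of its union.
They proved that if any $m$ members of a $k$-fold packing by arc-connected compact sets determine at most $f(m)=o(m^2)$ holes, then the family splits into a number of packings bounded in terms of $k$ and $f$.
This raises the question of how much of the theory of arrangements follows from topological assumptions alone.
A program in this spirit, a theory of ``homological VC-dimension'', was proposed by Kalai and Meshulam; see \cite{ABG26,BaK22}.
An immediate obstacle is that the basic count fails: even $n$ convex polygons can form $2^n$ cells.

We show that the classical bounds survive once each cell is weighted by its cohomology.
Fix a field $\setK$.
For a locally compact space $Y$, let $\beta_j(Y)$ be the dimension of the compactly supported sheaf cohomology group $H^j_c(Y;\setK)$, and let $\beta(Y)=\sum_j\beta_j(Y)$.
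For compact $Y$, these are the \v{C}ech Betti numbers, and for compact polyhedra they are the usual ones.
Throughout the paper, $d\geq 1$ and $M$ is a locally compact Hausdorff space \emph{of dimension at most $d$}, meaning that $H^j_c(M;\calG)=0$ for all $j>d$ and all sheaves $\calG$ of vector spaces.
Examples are $d$-manifolds and finite $d$-dimensional simplicial complexes.

Let $\calX=(X_1,\ldots,X_n)$ be a family of closed subsets of $M$, not necessarily distinct.
The \emph{trace} of a point $x$ is $\sigma(x)=\{i\colon x\in X_i\}$, and its \emph{depth} is $|\sigma(x)|$.
For $\sigma\subseteq[n]=\{1,\ldots,n\}$, let $X_\sigma=\bigcap_{i\in\sigma}X_i$, with $X_\emptyset=M$, and call $Z_\sigma=\{x\colon\sigma(x)=\sigma\}$ the \emph{cell} of $\sigma$.
Cells are locally closed and need not be connected.
We put
\[\cx(\calX)=\sum_{\sigma\subseteq[n]}\beta(Z_\sigma),\qquad\cx_k(\calX)=\sum_{|\sigma|\leq k}\beta(Z_\sigma).\]
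For hyperplanes in general position, $\cx(\calX)$ is the total number of faces of the arrangement.
For $b\geq 1$, call $\calX$ \emph{$b$-tame} if
\[\beta_j(X_\sigma)\leq b\quad\text{whenever }|\sigma|+j\leq d.\]
Nothing is assumed about boundaries, or about intersections of more than $d$ sets.
Compact convex sets in $\setR^d$ are $1$-tame, and the families considered in \cite{PaW16} are $(f(1)+f(2)+2)$-tame.

\begin{theorem}
\label{thm:main}
Every\/ $b$-tame family\/ $\calX$ of\/ $n$ closed sets in a space of dimension at most\/ $d$ satisfies\/ $\cx(\calX)\leq c_db(n+1)^d$, where\/ $c_d=3(2d+1)2^d$.
\end{theorem}

For fixed $d$, the dependence on both $n$ and $b$ is optimal.

\begin{corollary}
\label{cor:main}
For\/ $\calX$ as in Theorem~\ref{thm:main}, each of the following is at most\/ $c_db(n+1)^d$:
\begin{enumerate}
\item the total Betti number\/ $\beta(Y)$ of any set\/ $Y$ obtained from the members of\/ $\calX$ by unions and intersections, however long the formula;
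\item the number of inclusion-maximal intersecting subfamilies, if the members of\/ $\calX$ are compact;
\item the number of inclusion-minimal traces, if\/ $M$ is an orientable\/ $d$-manifold without boundary.
\end{enumerate}
\end{corollary}

In the plane, the bound becomes sensitive to the number of holes.

\begin{theorem}
\label{thm:holes}
Let\/ $f$ be a nondecreasing function with\/ $f(m)\geq m$, and let\/ $\calX$ be a family of\/ $n$ nonempty connected compact sets in the plane, any\/ $m$ of which determine at most\/ $f(m)$ holes.
Then, for\/ $1\leq k\leq n$,
\[\cx_k(\calX)=O\bigl(k^2f(\lceil 2n/k\rceil)\bigr),\]
where the implied constant is absolute.
\end{theorem}

These results allow us to thin out and to split multiple coverings.

\begin{theorem}
\label{thm:net}
Let\/ $\calX$ be a family of\/ $n$ sets.
\begin{enumerate}
\item If\/ $\calX$ is a\/ $b$-tame\/ $k$-fold covering of an orientable\/ $d$-manifold without boundary by closed sets, then it contains a covering of size\/ $O_d\bigl(\frac nk\log\frac{2bn}k\bigr)$.
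\item Let\/ $\calX$ be a\/ $k$-fold covering of the open region enclosed by a closed Jordan curve\/ $\gamma$, consisting of connected compact sets in the plane.
Suppose any\/ $m$ members of\/ $\calX\cup\{\gamma\}$ determine at most\/ $m\varphi(m)$ holes, where\/ $\varphi\colon(0,\infty)\to[2,\infty)$ is nondecreasing.
Then\/ $\calX$ contains a covering of the region of size\/ $O\bigl(\frac nk\log\varphi(\frac{25n}k)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:split}
Let\/ $\calX$ be a locally finite\/ $b$-tame family of compact sets in\/ $\setR^d$, each meeting at most\/ $\Delta\geq 2$ others.
Suppose\/ $\calX$ is a\/ $k$-fold covering and an\/ $\ell$-fold packing.
Then, for every positive integer\/ $r\leq k/(C_d\log(b\Delta))$, the family\/ $\calX$ can be decomposed into\/ $r$ coverings, each of which is a\/ $\lfloor 6\ell/r\rfloor$-fold packing.
Here\/ $C_d$ depends only on\/ $d$.
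\end{theorem}

Corollary~\ref{cor:main}(1) was proved by Basu for semialgebraic sets \cite{Bas99} and for sets from a fixed family definable in an o-minimal structure \cite{Bas10}.
Those proofs perturb the sets and use bounds on intersections of their boundaries.
Under purely topological assumptions, the Mayer--Vietoris sequence handles the union and the intersection of the whole family, but not formulas of arbitrary length.
The closest work under such assumptions concerns Helly-type theorems.
It requires the Betti numbers of \emph{all} intersections to be bounded \cite{GPP+17,GHP} or to grow very slowly \cite{ABG26}, although only in the lower half of the dimensions.
We are not aware of an earlier subexponential bound for any of the three quantities in Corollary~\ref{cor:main} under the hypothesis of tameness.

Theorem~\ref{thm:holes} has the form of the Clarkson--Shor bound \cite{ClS89,Sha91}.
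The usual sampling argument does not prove it, because a hole, unlike a vertex of the boundary, is not determined by a bounded number of sets.
Theorem~\ref{thm:net} is the counterpart of the theorems of Haussler and Welzl \cite{HaW87}, Varadarajan \cite{Var10}, and Chan, Grant, K\"onemann and Sharpe \cite{CGKS12}, which assume bounds on the number of cells.
For instance, fat triangles determine linearly many holes although their union complexity can be superlinear \cite{MPS+94}.
So a $k$-fold covering of a square by $n$ fat triangles contains a covering of size $O(n/k)$.
Theorem~\ref{thm:split} extends, with a worse constant, a theorem of Mani and Pach on unit balls and its generalization by Pach and P\'alv\"olgyi; see \cite{PaP16}.
Some bound on $\Delta$ is needed there, as unit discs admit unsplittable coverings of arbitrarily high multiplicity \cite{PaP16}.

Our proofs encode the depth of a point as the rank of a generic matrix.
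The use of generic linear forms comes from algebraic shifting and from Kalai's work on nerves of convex sets \cite{Kal84}.
The complexes we use are sheaf versions of the Cartan complexes of Aramova, Herzog and Hibi \cite{AHH97}, and adding one generic form at a time is modeled on \cite{ArH00}.

Section~\ref{sec:convex} discusses convex sets and the sharpness of Theorem~\ref{thm:main}.
The technical lemmas are in Section~\ref{sec:lemmas}.
Theorems \ref{thm:main} and~\ref{thm:holes} are proved in Sections \ref{sec:main} and~\ref{sec:holes}, and the results on coverings in Section~\ref{sec:coverings}.

\section{The case of convex sets}
\label{sec:convex}

Place $2^n$ distinct points $p_\sigma$, for $\sigma\subseteq[n]$, on a circle, and let $X_i$ be the convex hull of $\{p_\sigma\colon i\in\sigma\}$.
Then $\sigma(p_\sigma)=\sigma$, so all $2^n$ cells are nonempty.
Still, few of the traces are maximal, by the following standard argument.

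\begin{proposition}
\label{prop:convex}
A family of\/ $n$ compact convex sets in\/ $\setR^d$ has at most\/ $\sum_{i=1}^d\binom ni$ inclusion-maximal intersecting subfamilies.
\end{proposition}

\begin{proof}
By Helly's theorem, the lexicographic minimum of a nonempty intersection of the sets is also the lexicographic minimum of an intersection of at most $d$ of them \cite[Section~8.1]{Mat02}.
Distinct maximal subfamilies have disjoint intersections, and hence distinct minima.
\end{proof}

For general sets, no such sweep is available.
Even when all nonempty intersections are contractible, the nerve need not have the collapsibility property that a sweep provides \cite{Tan12}.

Two further examples show that Theorem~\ref{thm:main} is sharp.
First, let each of $n\geq d$ sets in $\setR^d$ be a union of $t$ parallel hyperplanes, otherwise in general position.
This family is $t^d$-tame, and it has $t^d\binom nd$ points of depth $d$, each of which is a component of a cell.
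Second, for $d\geq 2$, take the $d-1$ hyperplanes $x_i=0$ with $i<d$ and the hypersurface $x_1+\cdots+x_{d-1}=g(x_d)$, where $g$ is a polynomial with many real roots.
Any $d-1$ or fewer of these sets meet in a copy of a Euclidean space, while all $d$ meet in many points.
So it is not enough to restrict the intersections of $d-1$ sets.

\section{Upper bound on the complexity of shallow cells}
\label{sec:lemmas}

We use only basic facts about sheaf cohomology, for which we refer to \cite{Ive86}.
Extending the field does not change Betti numbers, so we assume that $\setK$ is infinite.
For a locally closed set $Y\subseteq M$, let $\setK_Y$ be the constant sheaf on $Y$ extended by zero.
For a sheaf or a bounded complex of sheaves $\calG$, write $h^j(\calG)=\dim H^j_c(M;\calG)$.
Then $h^j(\setK_Y)=\beta_j(Y)$ and $\setK_Y\otimes\setK_{Y'}=\setK_{Y\cap Y'}$.
If $Y'$ is open in $Y$, there is an exact sequence
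\begin{equation}
0\to\setK_{Y'}\to\setK_Y\to\setK_{Y\setminus Y'}\to 0.\label{eq:pair}
\end{equation}
If a complex $\calL$ has terms $\calL^i$ and cohomology sheaves $\calH^q$, then the two hypercohomology spectral sequences give
\begin{equation}
h^j(\calL)\leq\sum_ih^{j-i}(\calL^i),\qquad h^j(\calL)\leq\sum_qh^{j-q}(\calH^q).\label{eq:ss}
\end{equation}
The second spectral sequence has $E_2^{p,q}=H^p_c(M;\calH^q)$, which vanishes unless $0\leq p\leq d$, and its differentials map $E_r^{p,q}$ to $E_r^{p+r,q-r+1}$.

Let $\calV=\bigoplus_{i=1}^n\setK_{X_i}$.
Its stalk at $x$ is $\setK^{\sigma(x)}$, and its exterior powers are
\[\Lambda^i\calV=\bigoplus_{|\sigma|=i}\setK_{X_\sigma}.\]
Let $\theta$ be a $D\times n$ matrix over $\setK$.
As the sets $X_i$ are closed, the rows $\theta_1,\ldots,\theta_D$ define global sections of $\calV$.
They give a map to $\calV$ from the constant sheaf with stalk $E=\setK^D$.
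Denote its kernel by $\calW$ and its cokernel by $\calC$.

Let $\Gamma^mE$ be the $m$th divided power of $E$, that is, the dual of the space of homogeneous polynomials of degree $m$ on $E$.
It has a basis $e^{(\alpha)}$ dual to the monomials, where $\alpha$ ranges over the vectors of $D$ nonnegative integers with sum $m$.
In particular, $\dim\Gamma^mE\leq D^m$.
Define a complex $\calL_m(\theta)$, in degrees $0,\ldots,m$, by
\[\calL_m^i(\theta)=\Gamma^{m-i}E\otimes\Lambda^i\calV,\qquad\partial(e^{(\alpha)}\otimes\omega)=\sum_{a\colon\alpha_a>0}e^{(\alpha-\mathbf{1}_a)}\otimes(\theta_a\wedge\omega),\]
where $\mathbf{1}_a$ is the $a$th unit vector.

\begin{lemma}
\label{lem:cartan}
The\/ $i$th cohomology sheaf of\/ $\calL_m(\theta)$ is\/ $\Gamma^{m-i}\calW\otimes\Lambda^i\calC$.
\end{lemma}

\begin{proof}
The subsheaf $\Gamma^{m-i}\calW\otimes\Lambda^i\calV$ consists of cocycles.
We check on stalks that the resulting map to the cohomology sheaf factors through an isomorphism from $\Gamma^{m-i}\calW\otimes\Lambda^i\calC$.
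The direct sum over $m$ of the stalk complexes is the graded dual of a Koszul complex.
It depends only on the linear map $E\to\calV_x$, and direct sums of maps give tensor products of complexes.
Every linear map is a direct sum of copies of $\setK\to 0$, of $0\to\setK$, and of the identity of $\setK$.
The first two give complexes with zero differential.
The third gives the complex $e^{(a)}\mapsto e^{(a-1)}\otimes v$, whose cohomology is spanned by $e^{(0)}$.
The K\"unneth formula completes the proof.
\end{proof}

Call a matrix \emph{general} if, for every $D$, each square submatrix formed by its first $D$ rows and any $D$ columns is invertible.
An example is the Vandermonde matrix $(t_i^{a-1})$ with distinct $t_1,\ldots,t_n$.
Fix a general matrix with enough rows, and let $\calW_D$ and $\calC_D$ be the sheaves defined by its first $D$ rows.
At a point of depth $e$, the map $\setK^D\to\calV_x$ has rank $\min\{D,e\}$.
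Hence $\calW_D$ has nonzero stalks exactly on the open set
\[O_D=\{x\in M\colon|\sigma(x)|<D\},\]
and $\calC_D$ vanishes on that set.
Put $\calW^m_D=\Gamma^m\calW_D$ for $m\geq 1$, and $\calW^0_D=\setK_{O_D}$.
Thus $\calW^m_0=0$.

\begin{lemma}
\label{lem:generic}
Let\/ $D\geq 1$.
\begin{enumerate}
\item For\/ $m\geq 1$, there is an exact sequence\/ $0\to\calW^m_{D-1}\to\calW^m_D\to\calW^{m-1}_D\to 0$.
\item For\/ $0\leq j\leq m$, and\/ $\theta$ consisting of the first\/ $D$ rows,
\[h^j(\calW^m_D)\leq h^j(\calL_m(\theta))\leq\sum_{i=0}^jD^{m-i}\sum_{|\sigma|=i}\beta_{j-i}(X_\sigma).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The last map is contraction with the $D$th coordinate.
Outside $O_D$, all three stalks vanish.
At $x\in O_D$, the first $D-1$ rows already span $\calV_x$.
So the $D$th coordinate is a nonzero linear form on the stalk of $\calW_D$, and its kernel is the stalk of $\calW_{D-1}$.
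The sequence of stalks is therefore dual to the exact sequence given by multiplying polynomials by this linear form.

(2) For $m=0$, the statement says that $\beta_0(O_D)\leq\beta_0(M)$, which follows from \eqref{eq:pair}.
Let $m\geq 1$.
At each point, one of $\calW_D$ and $\calC_D$ vanishes.
By Lemma~\ref{lem:cartan}, the complex $\calL_m(\theta)$ has cohomology sheaves only in degrees $0$ and $m$, and the first of them is $\calW^m_D$.
The only differential that can reach $E^{j,0}$ starts at $E^{j-m-1,m}=0$, and none leaves it.
This gives the first inequality.
The second is \eqref{eq:ss}.
\end{proof}

For a tame family, Lemma~\ref{lem:generic}(2) bounds all the cohomology of $\calW^d_D$.
We need the cohomology of $\calW^0_D$, summed over all $D$.
The next lemma passes from one to the other.
Its first part is what saves a factor of $n$.

\begin{lemma}
\label{lem:descent}
Let\/ $\calX$ be\/ $b$-tame, and let\/ $K\geq 1$.
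Then
\begin{gather}
\sum_{D=1}^Kh^d(\calW^{m-1}_D)\leq h^d(\calW^m_K)+\sum_{D=1}^Kh^{d-1}(\calW^{m-1}_D)\qquad\text{for }m\geq d,\label{eq:telescope}\\
\cx_{K-1}(\calX)\leq 2^dh^d(\calW^d_K)+2^{d+1}\sum_{D=1}^K\sum_{j=0}^{d-1}h^j(\calW^{d-1}_D).\label{eq:shallow}
\end{gather}
\end{lemma}

\begin{proof}
Since $M$ has dimension at most $d$, Lemma~\ref{lem:generic}(1) gives an exact sequence
\[H_c^{d-1}(\calW^{m-1}_D)\to H_c^d(\calW^m_{D-1})\to H_c^d(\calW^m_D)\to H_c^d(\calW^{m-1}_D)\to 0.\]
For $m\geq d$, the two middle spaces are finite-dimensional by Lemma~\ref{lem:generic}(2).
Therefore
\[h^d(\calW^{m-1}_D)\leq h^d(\calW^m_D)-h^d(\calW^m_{D-1})+h^{d-1}(\calW^{m-1}_D).\]
Summing over $D$ gives \eqref{eq:telescope}.

Let $S_m=\sum_{D=1}^K\sum_{j=0}^dh^j(\calW^m_D)$.
The long exact sequence also gives
\[h^j(\calW^{m-1}_D)\leq h^j(\calW^m_D)+h^{j+1}(\calW^m_{D-1}),\]
so $S_{m-1}\leq 2S_m$ for all $m\geq 1$.
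The set $O_{e+1}\setminus O_e$ is the disjoint union of the cells $Z_\sigma$ with $|\sigma|=e$, each of which is closed in it.
By \eqref{eq:pair}, these cells contribute at most $\beta(O_{e+1})+\beta(O_e)$ together.
Hence
\[\cx_{K-1}(\calX)\leq 2S_0\leq 2^dS_{d-1}.\]
Bounding the terms of $S_{d-1}$ with $j=d$ by \eqref{eq:telescope} for $m=d$, we obtain \eqref{eq:shallow}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\leq m\leq d$ and $D\leq n+1$, Lemma~\ref{lem:generic}(2) and tameness yield
\[h^j(\calW^m_D)\leq b\sum_{i=0}^jD^{m-i}\binom ni\leq 3b(n+1)^m.\]
Now \eqref{eq:shallow} with $K=n+1$ gives
\[\cx(\calX)\leq 2^d\cdot 3b(n+1)^d+2^{d+1}(n+1)d\cdot 3b(n+1)^{d-1}=c_db(n+1)^d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The set $Y$ is closed, and it is a union of cells.
Applying \eqref{eq:pair} to the filtration of $Y$ by its open subsets $Y\cap O_D$, we get $\beta(Y)\leq\sum_{Z_\sigma\subseteq Y}\beta(Z_\sigma)$.

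(2) If $\sigma$ indexes a maximal intersecting subfamily, then $Z_\sigma=X_\sigma$ is nonempty and compact, so $\beta_0(Z_\sigma)\geq 1$.

(3) If $\sigma$ is a minimal trace, then $Z_\sigma=M\setminus\bigcup_{i\notin\sigma}X_i$ is nonempty and open.
By Poincar\'e duality, $\beta_d(Z_\sigma)$ is the number of its components, so it is positive.
\end{proof}

\section{Proof of Theorem \ref{thm:holes}}
\label{sec:holes}

In this section, $M=\setR^2$, and all members of $\calX$ are nonempty, connected and compact.
For an open set $O\subseteq\setR^2$, we have $\beta_0(O)=0$, and $\beta_2(O)$ is the number of components of $O$.
By Alexander duality, $\beta_1$ of a compact set is the number of its holes.
The Mayer--Vietoris sequence gives $\beta_0(X_i\cap X_j)\leq f(2)+2$, so $\calX$ is $(f(2)+2)$-tame.
As $\beta_0(\setR^2)=\beta_1(\setR^2)=0$, Lemma~\ref{lem:generic}(2) gives
\begin{equation}
h^0(\calW^1_D)=0,\qquad h^1(\calW^1_D)\leq n,\qquad h^1(\calW^2_D)\leq Dn.\label{eq:low}
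\end{equation}

We first treat depths $1$ and $2$.
The second inequality below is a variant, for arbitrary depth of the family, of the lower bound on the number of holes in a $2$-fold packing from \cite[Section~3]{PaW16}.

\begin{lemma}
\label{lem:contacts}
If\/ $r$ nonempty connected compact sets in the plane determine\/ $h$ holes, then their cells satisfy
\[\sum_{|\sigma|=1}\beta_1(Z_\sigma)\leq r+2h+2,\qquad\sum_{|\sigma|=2}\beta_0(Z_\sigma)\leq r+h+1.\]
\end{lemma}

\begin{proof}
We have $\calW^1_1=\setK_{O_1}$ and $\beta_2(O_1)=h+1$.
By Lemma~\ref{lem:generic}(1) and \eqref{eq:low},
\[\beta_1(O_2)\leq h^1(\calW^1_2)+h^2(\calW^1_1)\leq r+h+1.\]
By \eqref{eq:pair}, we have $\beta_1(O_2\setminus O_1)\leq\beta_1(O_2)+\beta_2(O_1)$ and $\beta_0(O_3\setminus O_2)\leq\beta_0(O_3)+\beta_1(O_2)$.
The lemma follows.
\end{proof}

Random sampling enters through the choice of the matrix.
We will compute with a sparse random matrix, which is not general.
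The next lemma says that this can only increase the cohomology.

\begin{lemma}
\label{lem:semi}
Let\/ $\theta^*$ and\/ $\theta^\circ$ be\/ $N\times n$ matrices over\/ $\setK$, with\/ $\theta^\circ$ general.
Then\/ $\theta=\theta^*+t\theta^\circ$ is general over the field\/ $\setK(t)$, and\/ $h^2(\calL_3(\theta))\leq h^2(\calL_3(\theta^*))$, where the left side is computed over\/ $\setK(t)$.
\end{lemma}

\begin{proof}
Each relevant minor of $\theta$ is a polynomial in $t$ whose leading coefficient is the corresponding minor of $\theta^\circ$.
So $\theta$ is general.

The terms of $\calL_3$ do not depend on the matrix, and its differential is linear in the matrix.
Apply the Godement resolution to each term, take compactly supported sections, and tensor with $\setK[t]$.
With the differential given by $\theta$, the total complex $P$ is a complex of free $\setK[t]$-modules.
The complex $P/tP$ computes the cohomology of $\calL_3(\theta^*)$.
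Since compactly supported cohomology commutes with direct sums, $P\otimes\setK(t)$ computes that of $\calL_3(\theta)$.

Filtering $P$ by the degree in $\calL_3$ shows that $H^2(P)$ is an iterated extension of subquotients of the modules $H_c^{2-i}(M;\calL^i_3)\otimes\setK[t]$.
These are finitely generated by tameness, and hence so is $H^2(P)$.
Its rank is therefore at most the dimension of $H^2(P)/tH^2(P)$, and this space embeds in $H^2(P/tP)$.
\end{proof}

\begin{lemma}
\label{lem:sparse}
Let\/ $n\geq 6k$, $N=3k$, and\/ $F=f(\lceil 2n/k\rceil)$.
There is an\/ $N\times n$ matrix\/ $\theta^*$ with\/ $h^2(\calL_3(\theta^*))=O(N^3F)$.
\end{lemma}

\begin{proof}
For $R\subseteq[n]$, let $O(R)=\setR^2\setminus\bigcup_{i\in R}X_i$.
Choose uniformly at random an $r$-element set $R$ and distinct indices $i,j\notin R$.
Denote the expected values of
\[\beta_2(O(R)),\qquad\beta_1(O(R)\cap X_i),\qquad\beta_0(O(R)\cap X_i\cap X_j),\qquad\beta_2(O(R)\cap X_i)\]
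by $g_r$, $u_r$, $v_r$ and $z_r$, respectively.
Let $s_0=\lfloor n/(2N)\rfloor\geq 1$.
Then $6s_0\leq n/k$ and $n/s_0\leq 4N$.
For $r\leq 6s_0$, we have $g_r\leq F+1\leq 2F$.
The sets $O(R)\cap X_i$ and $O(R)\cap X_i\cap X_j$ are uniformly random cells of depth $1$ and $2$ in random subfamilies of size $r+1$ and $r+2$.
So Lemma~\ref{lem:contacts} gives
\[u_r\leq 5F/s_0,\qquad v_r\leq 6F/s_0^2\qquad\text{for }s_0\leq r\leq 4s_0.\]
To bound $z_r$, we average over $r$.
By \eqref{eq:pair}, the sequence
\[H^1_c(O(R)\cap X_i)\to H^2_c(O(R\cup\{i\}))\to H^2_c(O(R))\to H^2_c(O(R)\cap X_i)\to 0\]
is exact, so $z_r\leq g_r-g_{r+1}+u_r$.
Thus $\sum_{r=s_0}^{4s_0}z_r\leq 22F$, and there is $s$ with $s_0\leq s\leq 2s_0$ and $z_s+z_{2s}\leq 44F/s_0$.

Choose uniformly at random pairwise disjoint $s$-element sets $B_1,\ldots,B_N\subseteq[n]$, which is possible as $Ns\leq n$.
Let the rows of $\theta^*$ be their characteristic vectors, and let $\calW$ and $\calC$ be the kernel and the cokernel for $\theta^*$.
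At each point, the rows that do not vanish are linearly independent.
Hence $\calW=\bigoplus_a\setK_{O(B_a)}$.
Likewise, $\Gamma^m\calW$ is a direct sum of at most $N^m$ sheaves $\setK_{O(R)}$, where $R$ is a union of between $1$ and $m$ of the blocks $B_a$.
By Lemma~\ref{lem:cartan} and \eqref{eq:ss},
\begin{equation}
h^2(\calL_3(\theta^*))\leq h^2(\Gamma^3\calW)+h^1(\Gamma^2\calW\otimes\calC)+h^0(\calW\otimes\Lambda^2\calC).\label{eq:three}
\end{equation}
We show that each of the three terms has expected value $O(N^3F)$.
For the first term, this follows from $g_r\leq 2F$.

For the second term, let $O=O(R)$, where $R$ is a union of one or two blocks.
In the spectral sequence of $\calL_1(\theta^*)\otimes\setK_O$, no differential enters or leaves $E^{1,1}$.
Together with \eqref{eq:ss}, this gives
\[h^1(\calC\otimes\setK_O)\leq h^2(\calL_1(\theta^*)\otimes\setK_O)\leq N\beta_2(O)+\sum_i\beta_1(O\cap X_i).\]
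The summands with $i\in R$ vanish.
So the expected value is at most $2NF+5nF/s_0=O(NF)$, and there are at most $N^2$ such terms.

For the third term, let $O=O(B_a)$.
In the spectral sequence of $\calL_2(\theta^*)\otimes\setK_O$, the only differential involving $E^{0,2}$ is the one to $E_2^{2,1}=H^2_c(M;\calW\otimes\calC\otimes\setK_O)$.
As $H^2_c$ is right exact, this space is a quotient of $H^2_c(M;\calW\otimes\calV\otimes\setK_O)$.
Using \eqref{eq:ss} again, we get
\[\begin{split}h^0(\Lambda^2\calC\otimes\setK_O)\leq N^2\beta_2(O)&+N\sum_i\beta_1(O\cap X_i)+\sum_{i<j}\beta_0(O\cap X_i\cap X_j)\\
&+\sum_{a'=1}^N\sum_i\beta_2\bigl(O(B_a\cup B_{a'})\cap X_i\bigr).\end{split}\]
The expected value of the right side is at most
\[N^2g_s+Nnu_s+n^2v_s+Nn(z_s+z_{2s})=O(N^2F),\]
and there are $N$ such terms.
Hence some choice of the blocks makes \eqref{eq:three} at most $O(N^3F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
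If $n<6k$, then Theorem~\ref{thm:main} gives $\cx(\calX)=O(k^2f(2))$, which suffices.
Otherwise, take $N$, $F$ and $\theta^*$ as in Lemma~\ref{lem:sparse}.
Define the sheaves $\calW^m_D$ over $\setK(t)$, using the general matrix of Lemma~\ref{lem:semi}.
By Lemmas \ref{lem:generic}(2), \ref{lem:semi} and~\ref{lem:sparse}, we have $h^2(\calW^3_N)=O(k^3F)$.
By \eqref{eq:telescope} with $m=3$ and by \eqref{eq:low},
\[\sum_{K=1}^Nh^2(\calW^2_K)\leq h^2(\calW^3_N)+N^2n=O(k^3F),\]
since $n\leq kF$.
So there is $K$ with $k<K\leq 3k$ and $h^2(\calW^2_K)=O(k^2F)$.
Finally, \eqref{eq:shallow} and \eqref{eq:low} give
\[\cx_k(\calX)\leq\cx_{K-1}(\calX)\leq 4h^2(\calW^2_K)+8Kn=O(k^2F).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{thm:net} and \ref{thm:split}}
\label{sec:coverings}

A subfamily is a covering if and only if it meets every inclusion-minimal trace.
We use the repeated halving of \cite{Var10,CGKS12}, adapted to the fact that we can count only the minimal traces.

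\begin{lemma}
\label{lem:halving}
Let\/ $c\geq 0$, let\/ $\varphi\colon(0,\infty)\to[2,\infty)$ be nondecreasing, and let\/ $\calF$ be a family of subsets of\/ $[n]$, each of size at least\/ $k$, where\/ $1\leq k\leq n$.
Suppose that for every\/ $m$-element set\/ $Y\subseteq[n]$ and\/ $1\leq j\leq m$, the family\/ $\{A\cap Y\colon A\in\calF\}$ has at most\/ $mj^c\varphi(m/j)$ inclusion-minimal members of size at most\/ $j$.
Then some set of size\/ $O_c\bigl(\frac nk\log\varphi(\frac{5n}k)\bigr)$ meets all members of\/ $\calF$.
\end{lemma}

\begin{proof}
Let $L=\ln\varphi(5n/k)$ and $\lambda(j)=\sqrt{(c+3)j(L+\ln j)}$.
Let $K=CL\geq 8$, where $C=C(c)$ is so large that $\lambda'(j)\leq\frac12$ and $\lambda(j)/j$ decreases for $j\geq K$, and
\[\sum_{t\geq 0}\frac{\lambda(2^tK)}{2^tK}\leq\frac14.\]
If $k<K$, take all of $[n]$.
Otherwise, put $k_0=k$ and $k_{t+1}=k_t/2-\lambda(k_t)$, and stop at the first $s$ with $k_s<K$.
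The choice of $K$ ensures that $k_s\geq 2$ and $k_t\geq k/2^{t+1}$ for all $t\leq s$.

We construct sets $Y_t$ and $J_t$, starting from $Y_0=[n]$ and $J_0=\emptyset$, such that $|Y_t|=\lceil n/2^t\rceil$, $|J_t|\leq n/k$, and every member of $\calF$ disjoint from $J_t$ has at least $k_t$ elements in $Y_t$.
Then $m=|Y_t\cup J_t|\leq 5k_tn/k$.
In particular, $Y_s\cup J_s$ will be the required set.

Given $Y_t$ and $J_t$ with $t<s$, let $Y_{t+1}$ be a random subset of $Y_t$ of size $\lceil|Y_t|/2\rceil$.
Consider the minimal members $T$ of $\{A\cap(Y_t\cup J_t)\colon A\in\calF\}$ that are disjoint from $J_t$.
Each has size $j\geq k_t$, and at most $mj^ce^L$ of them have size $j$.
Call $T$ \emph{deficient} if $|T\cap Y_{t+1}|<k_{t+1}$.
Since $j/2-k_{t+1}\geq\lambda(j)$, Hoeffding's inequality for sampling without replacement \cite{Hoe63} bounds the probability of this by $(je^L)^{-2c-6}$.
So for some choice of $Y_{t+1}$, the number of deficient sets is at most
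\[m\sum_{j\geq k_t}j^{-6}\leq mk_t^{-4}\leq\frac{5n}{k}\,k_t^{-3}.\]
Obtain $J_{t+1}$ by adding to $J_t$ one element of each deficient set.
Over all steps, at most $10K^{-3}n/k\leq n/k$ elements are added.
If $A\in\calF$ is disjoint from $J_{t+1}$, then $A$ contains one of the sets $T$, and this set is not deficient.
Hence $|A\cap Y_{t+1}|\geq k_{t+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Apply Lemma~\ref{lem:halving} to the traces of the points to be covered.

(1) By Corollary~\ref{cor:main}(3), any $m$ members of $\calX$ have at most $2^dc_dbm^d$ minimal traces.
So the lemma applies with $c=d-1$ and the function $t\mapsto 2^dc_db(1+t)^{d-1}$.

(2) Let $\Omega$ be the region, let $|Y|=m$, and let $T$ be minimal among the sets $\sigma(x)\cap Y$ with $x\in\Omega$.
Consider the cell of $T$ in the family consisting of $\gamma$ and the sets $X_i$ with $i\in Y$.
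This cell avoids $\gamma$, so its part in $\Omega$ is a union of its components.
By minimality, that part equals $\Omega\setminus\bigcup_{i\in Y\setminus T}X_i$, which is nonempty and open in the plane.
Thus the cell has $\beta_2\geq 1$.
By Theorem~\ref{thm:holes} with $f(t)=t\varphi(t)$, the number of such $T$ of size at most $j\leq m$ is
\[O\bigl(j^2f(\lceil 2(m+1)/j\rceil)\bigr)=O\bigl(mj\varphi(5m/j)\bigr).\]
So the lemma applies with $c=1$ and a constant multiple of $t\mapsto\varphi(5t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We use the local lemma \cite{ErL75}, as Mani and Pach did.
Every trace has between $k$ and $\min\{\ell,\Delta+1\}$ elements.
It contains a minimal trace and is contained in a maximal one.
The cell of a minimal trace is open, by local finiteness, and the cell of a maximal trace is compact.
In both cases the cell has $\beta\geq 1$.
If a trace involves a member $X$, then its cell does not change when we discard the members disjoint from $X$.
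By Theorem~\ref{thm:main}, each member is therefore involved in at most $Q=c_db(\Delta+2)^d$ traces that are minimal or maximal.

Color the members of $\calX$ independently and uniformly with $r$ colors.
For a minimal trace, the bad event is that it misses a color, which has probability at most $re^{-k/r}$.
For a maximal trace, the bad event is that some color occurs on it more than $6\ell/r$ times.
By Chernoff's bound, this has probability at most $r2^{-6\ell/r}\leq re^{-k/r}$.
Each bad event shares a variable with at most $2Q(\Delta+1)$ others, and $r\leq k\leq\Delta+1$.
If $C_d$ is large enough, then
\[e\cdot re^{-k/r}\bigl(2Q(\Delta+1)+1\bigr)\leq 1.\]
So any finitely many bad events can be avoided, and by compactness all of them can.
The color classes form the required decomposition.
\end{proof}

\end{document}
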